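\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\PrePer}{PrePer}

\title[Preperiodic integers without linear forms in logarithms]{Preperiodic integers for $x^d+c$ without linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P15; Secondary: 37P35, 11G50, 11J68.}

\begin{document}

\begin{abstract}
Doyle and Hindes described the preperiodic points of $x^d+c$ over a number field $K$ when $c$ is an $S$-integer and $d$ is large in terms of $[K:\Q]$ and the primes below $S$. Their proof rests on lower bounds for complex and $p$-adic linear forms in logarithms. We give a short, elementary proof of the same theorem. Apart from textbook properties of heights, it uses only the pigeonhole principle and the maximum modulus principle, applied to polynomials in one variable.
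\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $f$ of degree at least two over a number field $K$, let $\PrePer(f,K)$ be the set of elements of $K$ with finite forward orbit under $f$. Morton and Silverman \cite{MS} conjectured that the size of this set is bounded in terms of $\deg f$ and $[K:\Q]$. Bounds are known when the bad primes of $f$ are restricted \cite{Benedetto,Ingram}, and much more is known for the family $f_{d,c}(x)=x^d+c$. Following conditional work of Looper \cite{Looper}, Zhang \cite{Zhang} recently bounded $|\PrePer(f_{d,c},K)|$ in terms of $K$ and $d$ for all $d\geq4$. In large degree one can ask for a description of the set, and not just a bound. Doyle and Hindes gave one under the $abc$-conjecture in \cite{DH1}, and then unconditionally for $S$-integral $c$ in \cite[Theorem 1.1]{DH2}. The purpose of this note is to give an elementary proof of the latter theorem, which we now state. Here $h$ is the absolute logarithmic Weil height, $\mathfrak o_{K,S}$ is the ring of $S$-integers of $K$, and $\mu_{K,d}=\{\zeta\in K:\zeta^d=1\}$.

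\begin{thm}[Doyle--Hindes]\label{thm:main}
For all integers $q,t\geq1$ there is a constant $D(q,t)$ with the following property. Suppose that $K$ is a number field of degree $t$, and that $S$ is a finite set of places of $K$ which contains the archimedean places and whose finite places (if any) have residue characteristic at most $q$. Then for every $d\geq D(q,t)$ and every $c\in\mathfrak o_{K,S}$:
\begin{enumerate}
\item[\textup{(1)}] If $c\neq0$, then every periodic point of $f_{d,c}$ in $K$ has period at most $3$.
\item[\textup{(2)}] If $h(c)>\log3$ and $\PrePer(f_{d,c},K)\neq\varnothing$, then there is a unique $y\in\mathfrak o_{K,S}$ with
\[
c=y-y^d\quad\text{and}\quad\PrePer(f_{d,c},K)=\{\zeta y:\zeta\in\mu_{K,d}\}.
\]
\item[\textup{(3)}] If $h(c)\leq\log3$, then every element of $\PrePer(f_{d,c},K)$ is $0$ or a root of unity.
\end{enumerate}
\end{thm}

As in \cite{DH2}, the starting point is that if $u$ is a ratio of two preperiodic points, then $u^d$ is very close to $1$ at some place of $S$. The difficulty is to conclude that $u^d=1$. For this, \cite{DH2} quotes a lower bound for linear forms in logarithms \cite{BEG} that comes from the theorems of Matveev and Yu. It also uses the Schinzel--Zassenhaus theorem, Voutier's lower bound for heights, and several results of \cite{DH1}. We use none of these. Our observation is that the following slight improvement of Liouville's inequality suffices, and that it can be proved from scratch in about a page.

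\begin{prop}\label{prop:gap}
For all integers $q,t\geq1$ there is a constant $D_0(q,t)$ with the following property. Let $K$ be a number field of degree $t$, and let $v$ be a place of $K$ that is archimedean or has residue characteristic at most $q$. If $d\geq D_0(q,t)$, then
\[
\log|u^d-1|_v\geq-8\big(1+h(u)\big)\frac{d}{\log d}
\]
for all $u\in K$ with $u^d\neq1$.
\end{prop}

The inequality itself is not new: Baker's method gives it with a constant multiple of $\log d$ in place of $d/\log d$. The contribution here is the proof, so we compare it with the other known routes to estimates of this kind. Bounds for two logarithms can be proved with interpolation determinants and a zero lemma \cite{LMN}. Calegari, Dimitrov, and Tang \cite{CDT} treat roots of high order using arithmetic holonomy bounds. Closest to our argument is Bombieri's equivariant Thue--Siegel method \cite{Bombieri}, from which we take the idea of exploiting a $d$th root that lies close to $1$. That method uses an auxiliary polynomial in two variables, whose vanishing is controlled by Viola's form of Dyson's lemma or, in the nonarchimedean treatment of Bombieri and Cohen \cite{BC}, by Wronskians. We use a sparse polynomial in one variable instead. The only nonvanishing statement we then need is the fact, usually credited to Haj\'os, that a polynomial with $N$ terms vanishes to order less than $N$ at any nonzero complex number.

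The price is a larger constant. For fixed $t$, our $D(q,t)$ is exponential in $q$, whereas the argument of \cite{DH2}, if made explicit, gives one that is polynomial in $q$. We also do not revisit the irreducibility results of \cite[\S3]{DH2}, which make further use of linear forms in logarithms.

We prove Proposition \ref{prop:gap} in Section \ref{sec:powers} and deduce Theorem \ref{thm:main} in Section \ref{sec:preper}.

\section{Powers close to one}\label{sec:powers}

We first fix notation. Let $K$ be a number field of degree $t$. For each place $v$ of $K$, we normalize $|\cdot|_v$ to extend the usual real or $p$-adic absolute value on $\Q$, and we put $n_v=[K_v:\Q_v]$. The $n_v$ above a given place of $\Q$ add up to $t$, and
\[
h(z)=\frac1t\sum_v n_v\log\max\{1,|z|_v\}.
\]
The following standard facts are all that we need about heights; see \cite[\S\S1.5--1.6]{BG}.
\begin{enumerate}
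\item[(H1)] For $z,w\in K$ and $n\geq1$ we have $h(z^n)=nh(z)$ and $h(z-w)\leq h(z)+h(w)+\log2$. If $w\neq0$, then $h(z/w)\leq h(z)+h(w)$.
\item[(H2)] (Liouville) Let $P\in\Z[x]$ have degree at most $k$, and let the absolute values of its coefficients add up to at most $L$. If $u\in K$ and $P(u)\neq0$, then $|P(u)|_v\geq(Le^{kh(u)})^{-t}$ for every place $v$.
\item[(H3)] (Kronecker, Northcott) The elements of height zero are $0$ and the roots of unity. All other elements of $K$ have height at least $\kappa$, where $\kappa\in(0,1]$ depends only on $t$.
\end{enumerate}

The main case of Proposition \ref{prop:gap} is the archimedean one, where the idea is as follows. Let $\omega=e^{2\pi i/d}$. If $u^d$ is very close to $1$, then for many $n$ the number $\omega^n$ is very close to a small power of $u$. Using only these exponents $n$, we build $F\in\Z[x]$ with a zero of high order at $1$. A tiny perturbation $G$ of $F$ then has an expansion at $\omega$ whose coefficients are integer polynomials in $u$ of small degree. Because $\omega$ is near $1$, the first nonzero coefficient is small enough to violate (H2). The construction of $F$ is the usual pigeonhole argument of Thue and Siegel; compare \cite{BP}, and see \cite{Amoroso} for related methods of bounding $|u-1|$ from below.

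\begin{proof}[Proof of Proposition \ref{prop:gap}]
In this proof, ``large'' means large in terms of $q$ and $t$ only. If $h(u)=0$, then $|u^d-1|_v\geq2^{-t}$ by (H2), which suffices for large $d$. So assume that $h(u)>0$. Then $u$ is neither $0$ nor a root of unity.

Suppose first that $v$ lies over a prime $p\leq q$. Here we use the classical device of lifting the exponent, as in \cite[Lemma 1]{PS}. We may assume that $|u^d-1|_v<1$, so that $u$ is a unit of the valuation ring $\mathcal O_v$. Since $\mathcal O_v/p^2\mathcal O_v$ has at most $q^{2t}$ elements, $0<|u^k-1|_v\leq p^{-2}$ for some $1\leq k\leq q^{2t}$. If $0<|z|_v\leq p^{-2}$ and $\ell$ is any prime, then $|z^2|_v<|\ell z|_v$, so $|(1+z)^\ell-1|_v=|\ell z|_v$ by the binomial theorem. Applying this once for each prime factor of $d$, counted with multiplicity, and then using (H2), we get
\[
|u^d-1|_v\geq|u^{kd}-1|_v=|d|_v\,|u^k-1|_v\geq d^{-1}\big(2e^{q^{2t}h(u)}\big)^{-t}.
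\]
This again suffices for large $d$.

Now suppose that $v$ is archimedean, and embed $K$ in $\CC$ so that $|\cdot|_v=|\cdot|$. Put
\[
R=\lfloor d/(\log d)^2\rfloor,\qquad \lambda=d/R,\qquad H=\lceil h(u)\rceil,\qquad M=RH,\qquad B=\lceil e\lambda\rceil^{4M}.
\]
Since $\lambda\sim(\log d)^2$, for large $d$ we have
\begin{equation}\label{eq:large}
\lambda\geq4\quad\text{and}\quad d>2\pi\lceil e\lambda\rceil^{20t+24}.
\end{equation}
In particular $d>(2e)^t$ and $d>4\pi\lambda$. Let $\delta=d^{-8M}$. As $M\log d\leq(1+h(u))d/\log d$, it is enough to derive a contradiction from the assumption that $|u^d-1|\leq\delta$.

\smallskip
\emph{Step 1: The exponents.} Write $u^d=e^\tau$ with $|\tau|\leq2\delta$. Then $\zeta=ue^{-\tau/d}$ is a $d$th root of unity, and
\begin{equation}\label{eq:close}
|u^r-\zeta^r|=|e^{r\tau/d}-1|\leq2|\tau|/\lambda\leq\delta\qquad(0\leq r<R).
\end{equation}
For $0<r<R$, (H2) gives $|u^r-1|\geq(2e^M)^{-t}>\delta$, so $\zeta^r\neq1$. Thus $1,\zeta,\dots,\zeta^{R-1}$ are distinct powers of $\omega=e^{2\pi i/d}$. Let $E$ be the set of integers $n$ with $0\leq n<4Hd$ such that $\omega^n=\zeta^{r(n)}$ for some integer $0\leq r(n)<R$. Then $|E|=4HR=4M\leq B$. Let $\Delta$ be the disc $|x-1|\leq1/\lambda$. Every $n\in E$ satisfies $n<4M\lambda$, and hence $(1+1/\lambda)^n\leq e^{4M}$. Therefore
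\begin{equation}\label{eq:sizes}
|x|^n\leq B\quad\text{and}\quad\binom nj\leq\lambda^j(1+1/\lambda)^n\leq B\qquad(n\in E,\ x\in\Delta,\ 0\leq j<4M).
\end{equation}

\smallskip
\emph{Step 2: The polynomials.} By \eqref{eq:sizes}, the linear map
\[
(a_n)_{n\in E}\longmapsto\bigg(\sum_{n\in E}a_n\binom nj\bigg)_{0\leq j<2M}
\]
sends $\{0,1,\dots,B^2\}^{E}$ into $\{0,1,\dots,B^4\}^{2M}$. Since $(B^2+1)^{4M}>(B^4+1)^{2M}$, two of these vectors have the same image. Their difference gives a nonzero polynomial
\[
F(x)=\sum_{n\in E}a_nx^n\in\Z[x],\qquad|a_n|\leq B^2,
\]
divisible by $(x-1)^{2M}$. We have $|F|\leq B^4$ on $\Delta$, so the maximum principle for $F(x)/(x-1)^{2M}$ gives $|F(x)|\leq B^4\lambda^{2M}|x-1|^{2M}\leq B^5|x-1|^{2M}$ on $\Delta$. Now define
\[
G(x)=\sum_{n\in E}a_nu^{r(n)}(x/\omega)^n.
\]
By \eqref{eq:close} we have $|u^{r(n)}\omega^{-n}-1|\leq\delta$, so $|G-F|\leq B^4\delta$ on $\Delta$. Since $\delta=(d^{-4})^{2M}$, it follows that
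\begin{equation}\label{eq:G}
|G(x)|\leq2B^5|x-1|^{2M}\quad\text{on the annulus}\quad d^{-4}\leq|x-1|\leq1/\lambda.
\end{equation}

\smallskip
\emph{Step 3: A lower bound.} Expanding $G$ at $\omega$, we have
\[
G(x)=\sum_{j\geq0}b_j(x/\omega-1)^j,\qquad b_j=\sum_{n\in E}a_n\binom nju^{r(n)}.
\]
If $b_j=0$ for all $j<4M$, then $\sum_{n\in E}a_nu^{r(n)}P(n)=0$ for every polynomial $P$ of degree less than $4M=|E|$. Taking $P$ to vanish at all but one element of $E$, we would find that each $a_n$ is zero. So the least $m$ with $b_m\neq0$ satisfies $m<4M$. Since $b_m$ is an integer polynomial in $u$ of degree less than $R$, \eqref{eq:sizes} and (H2) give
\begin{equation}\label{eq:lower}
|b_m|\geq(B^4e^M)^{-t}\geq B^{-5t}.
\end{equation}

\smallskip
\emph{Step 4: An upper bound.} By the choice of $m$, the function
\[
g(x)=\frac{G(x)}{(x-\omega)^m(x-1)^M}
\]
is holomorphic away from $x=1$. The annulus in \eqref{eq:G} contains $\omega$, because
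\[
4/d\leq|\omega-1|\leq2\pi/d\leq1/(2\lambda).
\]
On its inner circle we have $|x-\omega|^m\geq d^{-4M}=|x-1|^M$, so $|g|\leq2B^5\leq B^6$. On its outer circle we have $|x-\omega|^m\geq(2\lambda)^{-4M}\geq1/B$, so $|g|\leq2B^6\lambda^{-M}\leq B^6$. Hence $|g(\omega)|\leq B^6$ by the maximum principle. Together with \eqref{eq:lower}, this yields
\[
B^{-5t}\leq|b_m|=|g(\omega)|\,|\omega-1|^M\leq B^6(2\pi/d)^M.
\]
Taking $M$th roots gives $d\leq2\pi\lceil e\lambda\rceil^{20t+24}$, which contradicts \eqref{eq:large}.
\end{proof}

\section{Preperiodic integers}\label{sec:preper}

We now turn to the dynamics, where we follow the general plan of \cite{DH1,DH2}. Throughout, $d\geq2$ and $f=f_{d,c}$. We need two simple lemmas. The first is a crude version of the upper bound in \cite[Corollary 3.4]{DH1}. Put $\varepsilon_v=2$ if $v$ is archimedean and $\varepsilon_v=1$ otherwise.

\begin{lem}\label{lem:size}
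Let $c\in K$ and $\alpha\in\PrePer(f,K)$. Then $|\alpha|_v^d\leq\varepsilon_v^2\max\{1,|c|_v\}$ for every place $v$. Consequently, $h(\alpha)\leq(h(c)+\log4)/d$.
\end{lem}

\begin{proof}
Choose $\gamma$ in the finite set $\{\alpha,f(\alpha),f^2(\alpha),\dots\}$ with $A=|\gamma|_v$ maximal. From $\gamma^d=f(\gamma)-c$ we get $A^d\leq\varepsilon_v\max\{A,|c|_v\}$. So either $A^d\leq\varepsilon_v|c|_v$, or $A^{d-1}\leq\varepsilon_v$ and hence $A^d\leq\varepsilon_v^2$. This proves the first claim. The second follows by taking logarithms and summing over $v$ with weights $n_v/t$.
\end{proof}

The second lemma rules out long cycles among points of height zero. This step is also due to Doyle and Hindes \cite[\S3]{DH1}; we include a direct proof.

\begin{lem}\label{lem:cycles}
Let $c\in\CC$ be nonzero. A cycle of $f$ contained in $\{0\}\cup\{z\in\CC:|z|=1\}$ has length at most $3$.
\end{lem}

\begin{proof}
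Each point of the cycle is the image of a point of the cycle. So each point other than $0$ and $c$ lies on both of the circles $|z|=1$ and $|z-c|=1$, which meet in at most two points. A cycle of length greater than $3$ must therefore be
\[
0\mapsto c\mapsto z_1\mapsto z_2\mapsto0,
\]
where $z_1$ and $z_2$ are the two points of intersection. Then $|c|=1$, so $z_1=\rho c$ and $z_2=\rho^{-1}c$ with $\rho=e^{\pm\pi i/3}$. Since $z_1+z_2=c$, the last three arrows say that $c^d=-z_2$, $z_1^d=-z_1$, and $z_2^d=-c$. Raising $z_1z_2=c^2$ to the $d$th power gives $z_1c=z_2^2$, that is, $\rho^3=1$. But $\rho^3=-1$.
\end{proof}

With these lemmas and Proposition \ref{prop:gap} in hand, we can prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be as in (H3), and choose $D(q,t)\geq D_0(q,t)$ with $\log D(q,t)>144q/\kappa$. Let $d\geq D(q,t)$, and write
\[
X=\PrePer(f,K)\quad\text{and}\quad\eta=(h(c)+\log4)/d.
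\]
Then $f(X)\subseteq X$, and every element of $X$ has height at most $\eta$ by Lemma \ref{lem:size}. If $h(c)\leq\log3$, then $\eta\leq(\log12)/d<\kappa$, so statement (3) follows from (H3).

For statement (2), suppose that $h(c)>\log3$ and $X\neq\varnothing$. If all elements of $X$ had height zero, then writing $c=f(\alpha)-\alpha^d$ with $\alpha\in X$ would give $h(c)\leq\log2$. Hence $\eta\geq\kappa$. Choose $v\in S$ with $C=|c|_v$ maximal. Since $c$ is an $S$-integer of positive height and $S$ lies over at most $q$ places of $\Q$, we have $C>1$ and $h(c)\leq q\log C$. Also $d\eta\leq3h(c)$, so
\begin{equation}\label{eq:C}
\log C\geq\frac{d\eta}{3q}\geq\frac{d\kappa}{3q}>\log256.
\end{equation}
By Lemma \ref{lem:size}, every $\gamma\in X$ therefore satisfies $|\gamma|_v\leq(4C)^{1/d}\leq C^{1/4}$.

Now let $\alpha,\beta\in X$. Then $|\beta|_v^d=|f(\beta)-c|_v\geq C-C^{1/4}\geq C/2$. In particular $\beta\neq0$, and $u=\alpha/\beta$ satisfies
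\[
|u^d-1|_v=\frac{|f(\alpha)-f(\beta)|_v}{|\beta|_v^d}\leq4C^{-3/4}\leq C^{-1/2}
\quad\text{and}\quad
1+h(u)\leq1+2\eta\leq\frac{3\eta}{\kappa}.
\]
If $u^d\neq1$, then \eqref{eq:C} and Proposition \ref{prop:gap} give
\[
\frac{d\eta}{6q}\leq-\log|u^d-1|_v\leq\frac{24\,d\eta}{\kappa\log d}.
\]
This says that $\log d\leq144q/\kappa$, contrary to the choice of $D(q,t)$. So $u^d=1$, which means that $f(\alpha)=f(\beta)$.

Thus $f$ takes a single value $y$ on $X$. As $y\in X$, we have $f(y)=y$, that is, $c=y-y^d$. This equation shows that $y$ is integral over $\mathfrak o_{K,S}$, so $y\in\mathfrak o_{K,S}$. Every preimage of $y$ is preperiodic, and hence
\[
X=\{\alpha\in K:f(\alpha)=y\}=\{\alpha\in K:\alpha^d=y^d\}=\{\zeta y:\zeta\in\mu_{K,d}\}.
\]
If also $c=z-z^d$ with $z\in K$, then $z$ is fixed by $f$, so $z\in X$ and $z=f(z)=y$. This proves (2).

Finally, let $c\neq0$. If $h(c)>\log3$, then every periodic point in $K$ is fixed, by (2). If $h(c)\leq\log3$, then by (3) we may apply Lemma \ref{lem:cycles} to any cycle in $K$, after embedding $K$ in $\CC$. This proves (1).
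\end{proof}

\begin{remark}
One should expect any proof of Theorem \ref{thm:main} to contain some Diophantine argument like that of Section \ref{sec:powers}. Let $\alpha$ be a nonreal quadratic integer with $|\alpha|>1$. If the Lucas number $(\alpha^d-\bar\alpha^d)/(\alpha-\bar\alpha)$ equals $1$, then $x^d+\alpha-\alpha^d$ fixes both $\alpha$ and $\bar\alpha$, and the theorem forces $d<D(1,2)$, whatever $\alpha$ may be. Uniform statements of this kind are normally obtained from Baker's method, as in Schinzel's work on primitive divisors \cite{Schinzel}.
\end{remark}

\end{document}
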